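\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathscr R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\spe}[1]{\operatorname{S}_{#1}}
\newcommand{\D}[1]{\operatorname{D}_{#1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\title{Semisimple Specht modules indexed by bihooks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muth, Speyer and Sutton determined when the level two Specht module labelled by $((ke),(je))$ is semisimple, and found its graded simple summands.
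We give a short proof of their theorem which treats all fields and all $e\geq2$ at once.
It is an induction from $(k-1,j-1)$ to $(k,j)$, in which the only new obstruction to semisimplicity is the binomial coefficient $\binom{k+j}{j}$.
No Schur algebras are needed.
\end{abstract}

\section{Introduction}

Specht modules for Hecke algebras of type $B$ are labelled by bipartitions.
Through the isomorphism of Brundan and Kleshchev \cite{BKiso}, they can be studied as graded modules for cyclotomic Khovanov--Lauda--Rouquier (KLR) algebras of level two.
They are usually indecomposable, but Speyer and Sutton \cite{SS} discovered many decomposable ones when the bicharge is $(0,0)$.
Their basic examples are the modules $\spe{((ke),(je))}$, where $e\geq2$ is the quantum characteristic.
Muth, Speyer and Sutton then proved the following theorem, in which $p\geq0$ is the characteristic of the ground field and $\D\mu$ is the simple module labelled by $\mu$.

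\begin{thm}[\cite{MSS}]\label{thm:main}
For $k\geq j\geq1$, the module $\spe{((ke),(je))}$ is semisimple in exactly the following cases:
\begin{itemize}
\item $p\neq2$, and none of $k-j+2,\,k-j+3,\dots,k+j$ is divisible by $p$;
\item $p=2$, $j=1$ and $k$ is even;
\item $p=2$, $j=2$ and $k\equiv1\pmod4$.
\end{itemize}
In these cases,
\[
\spe{((ke),(je))}\cong \D{((ke+je),\varnothing)}\langle j\rangle\oplus\bigoplus_{r=1}^{j}\D{(((k+j-r)e,\,(r-1)e+1),\,(e-1))}\langle j\rangle .
\]
\end{thm}

The proof in \cite{MSS}, which is the only earlier one we know of, has two parts.
First, the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM} moves the problem to a Schur algebra, where a Pieri filtration and the irreducibility criterion for Weyl modules decide semisimplicity.
Second, the summands are identified using two families of Specht module homomorphisms.
These are verified by long calculations with the KLR relations, and for one family the calculation for $e=2$ is omitted.

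We replace both parts by one induction, whose step is the equivalence
\[
\spe{((ke),(je))}\text{ is semisimple}\iff
\spe{((ke-e),(je-e))}\text{ is semisimple and }p\nmid\binom{k+j}{j}.
\]
Restriction along the word $(0,0,1,1,\dots,e-1,e-1)$ takes the larger Specht module to copies of the smaller one, and the branching rule keeps track of the labels.
The only simple submodule that this restriction can kill is one-dimensional.
Whether a one-dimensional summand splits off is decided in a single word space, which is the permutation module on the $j$-subsets of a $(k+j)$-set.
We use only the general facts about KLR algebras listed in Section~\ref{sec:background}, and no result of \cite{MSS,SS,KM}.

Several ingredients have appeared before.
The symmetric group action on the word space is due to Kleshchev, Mathas and Ram \cite[\S4]{KMR}; we give a short independent proof of what we need.
Obtaining such actions by deforming the eigenvalues of the $y_r$ is an idea that goes back to Kang, Kashiwara and Kim \cite{KKK} and is used in \cite[\S8.2]{KM}.
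Our deformed module is a seminormal form in the spirit of \cite{EM}, and brick elements act on a seminormal form in \cite{OR}.
The word along which we restrict is a Gelfand--Graev word of \cite{KM}.
The splitting of multiplicity-one factors from a self-dual module is also used in \cite{MSS}, and the crystal paths of Lemma~\ref{lem:labels} occur there in a computation of the Mullineux map.
Finally, our binomial coefficients are those that govern two-part Young modules in Henke's work \cite{Hen}.

Section~\ref{sec:background} fixes notation and states the results we quote.
In Section~\ref{sec:bricks} we construct the permutation module and deduce self-duality, and in Section~\ref{sec:res} we study the restriction functor.
The induction is carried out in Section~\ref{sec:main}.

\section{Background}\label{sec:background}

Throughout, $\F$ is any field, $p\geq0$ is its characteristic, and $e\geq2$.

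\subsection{KLR algebras}

Let $I=\mathbb Z/e\mathbb Z$.
We write $\alpha_i$ $(i\in I)$ for the simple roots of type $A^{(1)}_{e-1}$ and $\delta=\sum_i\alpha_i$ for the null root, so that $(\delta,\delta)=0$.
For $\alpha$ a sum of $d$ simple roots, let $I^\alpha$ be the set of words $\bi\in I^d$ with $\alpha_{i_1}+\dots+\alpha_{i_d}=\alpha$.
Let $\R_\alpha$ be the KLR algebra over $\F$, with the signs of \cite[\S3.1]{KMR}.
It is generated by orthogonal idempotents $e(\bi)$ of degree $0$, elements $y_1,\dots,y_d$ of degree $2$, and elements $\psi_1,\dots,\psi_{d-1}$ with $\deg\psi_re(\bi)=-(\alpha_{i_r},\alpha_{i_{r+1}})$.
Given a reduced expression for $w\in\Sym_d$ in the simple transpositions $s_r$, we let $\psi_w$ be the corresponding product of the $\psi_r$.

\begin{thm}[{\cite[\S2.3, Theorem 2.5]{KL}, \cite[Theorem 3.7, Proposition 3.12]{Rou}}]\label{thm:klr}\leavevmode
\begin{enumerate}
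\item[(i)] For any choice of reduced expressions, the elements $\psi_wy_1^{a_1}\cdots y_d^{a_d}e(\bi)$ form a basis of $\R_\alpha$.
\item[(ii)] The algebra $\R_\alpha$ acts on $P_\alpha=\bigoplus_{\bi\in I^\alpha}\F[y_1,\dots,y_d]1_{\bi}$, with $e(\bi)$ acting by projection, $y_r$ by multiplication, and
\[
\psi_r(g1_{\bi})=\begin{cases}
(y_{r+1}-y_r)^{-1}(g-s_rg)\,1_{\bi}&\text{if }i_r=i_{r+1},\\
(y_r-y_{r+1})(s_rg)\,1_{s_r\bi}&\text{if }i_r=i_{r+1}+1,\\
(s_rg)\,1_{s_r\bi}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

We call $\bi$ a \emph{word} of a module $M$ if $e(\bi)M\neq0$.
We write $M\langle s\rangle$ for $M$ with its degrees raised by $s$, and $M^\circledast$ for its dual with respect to the anti-involution fixing the generators.
The symbol $\approx$ denotes an isomorphism of ungraded modules.
A finite-dimensional graded module is semisimple if and only if it is semisimple as an ungraded module.

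For an $\R_\alpha$-module $M$ and an $\R_\beta$-module $N$, both finite-dimensional, $M\circ N$ is the $\R_{\alpha+\beta}$-module induced from $M\boxtimes N$.
By \cite[Theorem 2.2]{LV} (or \cite[Theorem 7.25]{KMR} for the modules we consider),
\begin{equation}\label{eq:dual}
(M\circ N)^\circledast\approx N^\circledast\circ M^\circledast.
\end{equation}
We also use the Mackey theorem \cite[Proposition 2.18]{KL}.
It says that the restriction of $M\circ N$ to $\R_{\gamma'}\otimes\R_{\gamma''}$ has a filtration indexed by the decompositions $\alpha=\alpha'+\alpha''$, $\beta=\beta'+\beta''$ with $\alpha'+\beta'=\gamma'$.
Up to shift, the corresponding subquotient is obtained by restricting $M\boxtimes N$ to $\R_{\alpha'}\otimes\R_{\alpha''}\otimes\R_{\beta'}\otimes\R_{\beta''}$, exchanging the middle factors, and inducing.

\subsection{Specht modules}

Let $\bb=(0,1,\dots,e-1)$.
For $a\geq0$, let $L_a$ be the one-dimensional $\R_{a\delta}$-module in degree $0$ with word $\bb^a$, on which all $y_r$ and $\psi_r$ act as zero.
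For $k,j\geq0$ put
\[
n=k+j,\qquad \ep=e(\bb^n),\qquad M_{k,j}=L_j\circ L_k.
\]
Thus $M_{k,j}$ is generated by a vector $z$ of degree $0$, subject to the relations
\begin{equation}\label{eq:pres}
\ep z=z,\qquad y_rz=0\ \text{ for all }r,\qquad\psi_rz=0\ \text{ for }r\neq je.
\end{equation}
These are the defining relations of the column Specht module of bicharge $(0,0)$ in \cite[Definition 7.11]{KMR}, whose generator has degree $j$.
Hence
\begin{equation}\label{eq:shift}
\spe{((ke),(je))}\cong M_{k,j}\langle j\rangle.
\end{equation}

A \emph{colouring} is a sequence $c\in\{0,1\}^{ne}$ with exactly $je$ ones; it records which entries of a standard tableau lie in the second component.
Let $c^0=(1^{je},0^{ke})$, and let $w_c$ be the shortest permutation taking $c^0$ to $c$.
The word $\bi=\bi(c)$ is defined by
\[
i_r=\#\{t<r\mid c_t=c_r\}\pmod e.
\]
By Theorem~\ref{thm:klr}(i), the vectors $v_c=\psi_{w_c}z\in e(\bi(c))M_{k,j}$ form a basis of $M_{k,j}$.
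Note that
\begin{equation}\label{eq:adjacent}
c_r=c_{r+1}\ \Longrightarrow\ i_{r+1}=i_r+1,\qquad\qquad
c_r\neq c_{r+1}\ \Longrightarrow\ \bi(s_rc)=s_r\bi(c).
\end{equation}
So adjacent equal letters have different colours, and three consecutive letters are never equal.

For $1\leq r\leq n$, the $r$th \emph{brick} is the set of positions $(r-1)e+1,\dots,re$.
We have $\bi(c)=\bb^n$ if and only if $c$ is constant on every brick.
Indeed, if the earlier bricks are monochrome and a brick starts in one colour, then the next letter of the other colour must be $0$, so it cannot be any of the remaining letters $1,\dots,e-1$ of that brick.
We identify such a colouring with the $j$-subset $A\subseteq\{1,\dots,n\}$ of bricks of colour $1$.
The permutation $w_c$ then moves whole bricks, and each crossing of two bricks has degree $-(\delta,\delta)=0$.
Therefore
\begin{equation}\label{eq:degzero}
\ep M_{k,j}\text{ has dimension }\tbinom nj\text{ and is concentrated in degree }0.
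\end{equation}

\subsection{Regular bipartitions and simple modules}

The node in row $a$ and column $b$ of either component of a bipartition $\mu$ has residue $b-a\in I$.
To form the \emph{$i$-signature} of $\mu$, list its addable $(+)$ and removable $(-)$ nodes of residue $i$ from top to bottom, taking the first component first.
After cancelling adjacent pairs $+-$ for as long as possible, let $\varepsilon_i(\mu)$ be the number of minus signs left.
The operator $\tilde e_i$ removes the node of the last surviving $-$, and $\tilde f_i$ adds the node of the first surviving $+$.
Thus $\tilde e_i\mu=\nu$ if and only if $\tilde f_i\nu=\mu$.
A bipartition is \emph{regular} if it is obtained from $(\varnothing,\varnothing)$ by applying operators $\tilde f_i$.

For regular $\mu$, the Specht module $\spe\mu$ has a simple, graded self-dual head $\D\mu$.
Up to shift, these are all the simple modules of the cyclotomic KLR algebras of bicharge $(0,0)$; they remain simple and pairwise non-isomorphic when the grading is forgotten.
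In particular $\D{((ae),\varnothing)}=L_a$.
Let $E_i$ be the exact functor sending an $\R_\alpha$-module $M$ to the $\R_{\alpha-\alpha_i}$-module $\bigoplus e(\bi)M$, the sum being over the words that end in $i$.
We need the following form of the modular branching rule.

\begin{thm}\label{thm:branch}
If $\mu$ is regular and $m=\varepsilon_i(\mu)$, then $E_i^{m+1}\D\mu=0$ and $E_i^m\D\mu\approx(\D{\tilde e_i^m\mu})^{\oplus m!}$.
\end{thm}

For the module-theoretic statement see \cite[\S3.2]{KL}.
The classification of the simple modules and the description of their branching by signatures are in \cite{Ari,BK}, and in \cite{EM} for arbitrary $e$ and $\F$.

\section{Brick transpositions}\label{sec:bricks}

In this section $k,j\geq1$ and $M=M_{k,j}$.
We compute in an ungraded deformation of $M$, on which the generators act by explicit formulae, and then transfer the result to $M$.

\begin{lem}\label{lem:V}
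There is an $\R_{n\delta}$-module $V$ with basis $\{f_c\}$ indexed by the colourings, on which the action is as follows.
Put $\bi=\bi(c)$ and $\eta=c_{r+1}-c_r$.
Then $e(\bi)f_c=f_c$, $y_rf_c=c_rf_c$, and
\begin{equation}\label{eq:V}
\psi_rf_c=\begin{cases}
0&\text{if }\eta=0,\\
\eta(f_c+f_{s_rc})&\text{if }\eta\neq0\text{ and }i_r=i_{r+1},\\
\eta f_{s_rc}&\text{if }\eta\neq0\text{ and }i_r=i_{r+1}+1,\\
f_{s_rc}&\text{otherwise.}
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
For $g=\sum g_{\bi}1_{\bi}\in P_{n\delta}$, let $g[c]$ be the value of $g_{\bi(c)}$ at the point $c\in\F^{ne}$.
These points are distinct, so $g\mapsto\sum_cg[c]f_c$ maps $P_{n\delta}$ onto $V$.
By Theorem~\ref{thm:klr}(ii) and \eqref{eq:adjacent},
\[
(\psi_rg)[c]=\begin{cases}
\eta\,(g[c]-g[s_rc])&\text{if }i_{r+1}=i_r\text{ (so that }\eta=\pm1),\\
-\eta\,g[s_rc]&\text{if }i_{r+1}=i_r+1\text{ and }\eta\neq0,\\
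0&\text{if }i_{r+1}=i_r+1\text{ and }\eta=0,\\
g[s_rc]&\text{otherwise.}
\end{cases}
\]
Hence the kernel is stable under $\psi_r$, as it clearly is under $y_r$ and the idempotents.
The induced action on $V$ is the stated one.
\end{proof}

Write $f=f_{c^0}$.

\begin{lem}\label{lem:transfer}
If $x\in\R_{n\delta}$ is homogeneous and $xf=0$, then $xz=0$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:klr}(i) we may write $x\ep=\sum_{c,u}\psi_{w_c}\psi_u\,g_{c,u}(y)\ep$, where $u$ runs over $\Sym_{je}\times\Sym_{ke}$ and each polynomial $g_{c,u}$ is homogeneous.
For $u\neq1$ the element $\psi_u$ kills both $f$ and $z$, so
\[
xf=\sum_cg_{c,1}(c^0)\,\psi_{w_c}f,\qquad xz=\sum_cg_{c,1}(0)\,v_c.
\]
By \eqref{eq:V}, $\psi_{w_c}f$ equals $\pm f_c$ plus a combination of vectors $f_d$ with $w_d$ shorter than $w_c$.
The vectors $\psi_{w_c}f$ are therefore independent, and $g_{c,1}(c^0)=0$ for all $c$.
A homogeneous polynomial that vanishes at some point also vanishes at $0$.
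\end{proof}

For $1\leq r<n$, let $\Psi_r=\psi_w\ep$, where $w$ exchanges bricks $r$ and $r+1$.
Marking the letters of the second brick with primes, we take a reduced expression for $w$ that proceeds in three stages:
\[
0\,1\,2\cdots0'\,1'\,2'\cdots\ \longrightarrow\ 0\,0'\,1\,1'\,2\,2'\cdots\ \longrightarrow\ 0'\,0\,1'\,1\,2'\,2\cdots\ \longrightarrow\ 0'\,1'\,2'\cdots0\,1\,2\cdots.
\]
Here $s$ moves rightwards past $t'$ in the first stage if $s>t$, in the second if $s=t$, and in the third if $s<t$.
Between the stages the two bricks carry the word
\[
\bg=(0,0,1,1,\dots,e-1,e-1).
\]
Both $\Psi_r$ and $\tau_r:=\Psi_r+\ep$ lie in the degree zero part $B$ of $\ep\R_{n\delta}\ep$.

\begin{lem}\label{lem:tau}
For every $j$-subset $A$ of $\{1,\dots,n\}$, we have $\tau_rf_A=f_{s_rA}$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the colours of bricks $r$ and $r+1$.
If $a=b$, then the first crossing kills $f_A$, as required.
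Suppose that $\eta=b-a=\pm1$, and apply \eqref{eq:V} stage by stage.

The first stage produces the colouring in which each of the $e$ pairs of equal letters is coloured $(a,b)$.
The coefficient is $\eta^{e-1}$, from the crossings with $s=t+1$.
The second stage then gives $\eta^{2e-1}\sum_df_d$, summed over the $2^e$ ways of colouring each pair $(a,b)$ or $(b,a)$.

No equal letters cross in the third stage, so it sends $f_d$ to a multiple of a single basis vector.
The first colour of each pair goes to brick $r$ and the second to brick $r+1$.
The result lies in $\ep V$, so it is zero unless all pairs are coloured alike.
In that case only one crossing contributes a factor, namely that of $s=0$ with $t=e-1$.
We obtain $\eta f_{s_rA}$ if all pairs are $(b,a)$, and $-\eta f_A$ if all are $(a,b)$.
Thus $\Psi_rf_A=\eta^{2e}(f_{s_rA}-f_A)=f_{s_rA}-f_A$.
\end{proof}

\begin{prop}\label{prop:perm}
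The space $\ep M$ has a basis $\{m_A\}$, indexed by the $j$-subsets of $\{1,\dots,n\}$, such that $m_{\{1,\dots,j\}}=z$ and $\tau_rm_A=m_{s_rA}$.
Moreover, $\psi_tm_A=0$ whenever positions $t$ and $t+1$ have the same colour in $A$.
\end{prop}

\begin{proof}
We have $\ep V=Bf$ by Lemma~\ref{lem:tau}, and $\ep M=Bz$ by \eqref{eq:degzero}.
By Lemma~\ref{lem:transfer}, the rule $xf\mapsto xz$ $(x\in B)$ defines a surjection of $B$-modules $\ep V\to\ep M$.
It is bijective, because both sides have dimension $\binom nj$.
Let $m_A$ be the image of $f_A$.
For the last claim, write $f_A=xf$ with $x\in B$ and apply Lemma~\ref{lem:transfer} to $\psi_tx$.
\end{proof}

\begin{cor}\label{cor:selfdual}
We have $M^\circledast\approx M$.
Consequently, every simple submodule $D$ of $M$ is isomorphic to a quotient of $M$, and $\ep D\neq0$.
\end{cor}

\begin{proof}
The vector $m_{\{k+1,\dots,n\}}$ generates $M$, since the $\tau_r$ move it to $z$.
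It is killed by $\psi_t$ for $t\neq ke$, and by every $y_t$ because of \eqref{eq:degzero}.
So \eqref{eq:pres} gives a surjection $M_{j,k}\to M$, which is an isomorphism by dimension.
By \eqref{eq:dual}, $M_{j,k}\approx M^\circledast$.
Now $D\approx D^\circledast$ is a quotient of $M^\circledast\approx M$, and $M$ is generated by $z=\ep z$.
\end{proof}

\section{Restriction of Specht modules}\label{sec:res}

We continue to assume that $k,j\geq1$.
Define
\[
\Theta=E_0^2E_1^2\cdots E_{e-1}^2,\qquad\qquad\mathcal F=\tilde f_{e-1}^{\,2}\cdots\tilde f_1^{\,2}\tilde f_0^{\,2}.
\]
The exact functor $\Theta$ picks out the words that end in $\bg$.

\begin{lem}\label{lem:theta}\leavevmode
\begin{enumerate}
\item[(i)] $\Theta M_{k,j}\approx(M_{k-1,j-1})^{\oplus2^e}$.
\item[(ii)] If $\D\mu$ is a composition factor of $M_{k,j}$ and $\Theta\D\mu\neq0$, then $\Theta\D\mu\approx(\D\nu)^{\oplus2^e}$ for a bipartition $\nu$ with $\mathcal F\nu=\mu$.
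\end{enumerate}
Hence the composition factors of $M_{k,j}$ not killed by $\Theta$ are, with multiplicities, the modules $\D{\mathcal F\nu}$, where $\D\nu$ runs over the composition factors of $M_{k-1,j-1}$.
\end{lem}

\begin{proof}
(i) If $\bi(c)$ ends in $\bg$, then each colour occurs exactly $e$ times in the last $2e$ positions, by \eqref{eq:adjacent}.
So only one subquotient in the Mackey filtration of the restriction to $\R_{(n-2)\delta}\otimes\R_{2\delta}$ has a word ending in $\bg$, namely $M_{k-1,j-1}\boxtimes M_{1,1}$.
Finally $\dim e(\bg)M_{1,1}=2^e$, as each pair of equal letters can be coloured in two ways.

(ii) Apply $E_{e-1}^2,\dots,E_0^2$ in turn.
At each step the current simple module is not killed by $E_i^2$.
It is killed by $E_i^3$, since no word of $M_{k,j}$ has three consecutive equal letters.
So Theorem~\ref{thm:branch} applies with $m=2$ each time.

The last statement follows from (i), (ii) and the exactness of $\Theta$.
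\end{proof}

For $n\geq0$ and $1\leq r\leq n/2$, put
\[
\la(n,0)=((ne),\varnothing),\qquad\la(n,r)=\bigl(((n-r)e,\,(r-1)e+1),\,(e-1)\bigr).
\]

\begin{lem}\label{lem:labels}
For $0\leq r\leq n/2$, we have $\mathcal F\la(n,r)=\la(n+2,r+1)$.
\end{lem}

\begin{proof}
We apply $\tilde f_i^{\,2}$ for $i=0,\dots,e-1$ in turn.

If $r=0$, then before step $i$ we have $((ne+i),(i))$.
For $i<e-1$ its $i$-signature is $++$, and both rows grow.
For $i=e-1$ it is $++++$, and we add the two nodes in the first component.
The result is $((ne+e,1),(e-1))$.

If $r\geq1$, then before step $i$ we have $(((n-r)e+i,\,(r-1)e+1+i),\,(e-1))$.
Its $i$-signature is $++$ for $i<e-2$, is $+++-$ for $i=e-2$, and is $++++$ for $i=e-1$.
In each case the first two signs survive cancellation, and they belong to the first two rows of the first component.
So each of these rows grows by $e$ nodes in total.
\end{proof}

\section{Main results}\label{sec:main}

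For $k\geq j\geq0$, put
\[
N_{k,j}=\prod_{t=1}^j\binom{k-j+2t}{t},\qquad\text{so that}\qquad N_{k,0}=1,\quad N_{k,j}=\binom{k+j}{j}N_{k-1,j-1}\ \ (j\geq1).
\]

\begin{thm}\label{thm:binomial}
Let $k\geq j\geq0$ and $n=k+j$.
Then $M_{k,j}$ is semisimple if and only if $p\nmid N_{k,j}$, and in that case $M_{k,j}\cong\bigoplus_{r=0}^j\D{\la(n,r)}$ as graded modules.
\end{thm}

\begin{proof}
We use induction on $j$, starting from $M_{k,0}=L_k=\D{\la(k,0)}$.
Let $j\geq1$ and $M=M_{k,j}$.
By \eqref{eq:pres} there is a surjection $\pi\colon M\to L_n=\F$ with $\pi(z)=1$.
Each $\tau_r$ acts trivially on $L_n$, so $\pi(m_A)=1$ for all $A$.
Thus $\xi:=\sum_Am_A$ satisfies $\pi(\xi)=\binom nj$.
We claim that
\begin{equation}\label{eq:claim}
\text{if $D\subseteq M$ is a simple submodule with $\Theta D=0$, then $\ep D=\F\xi$.}
\end{equation}
Indeed, $\ep D$ is a non-zero $\Sym_n$-submodule of the permutation module $\ep M$, by Proposition~\ref{prop:perm} and Corollary~\ref{cor:selfdual}.
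The element $\Psi_{n-1}$ factors through $e(\bb^{n-2}\bg)$, so it kills $D$.
Hence $s_{n-1}$ acts trivially on $\ep D$.
So do its conjugates, which generate $\Sym_n$, and \eqref{eq:claim} follows.

Suppose that $M$ is semisimple.
Then $\pi$ restricts to an isomorphism on some submodule $D\approx L_n$.
As $\Theta L_n=0$, the claim gives $D=\F\xi$, and so $p\nmid\binom nj$.
Also $\Theta M$ is semisimple by Lemma~\ref{lem:theta}(ii), and hence so is $M_{k-1,j-1}$ by Lemma~\ref{lem:theta}(i).
By induction, $p\nmid N_{k,j}$.

Conversely, suppose that $p\nmid N_{k,j}$.
By induction and Lemmas~\ref{lem:theta} and~\ref{lem:labels}, the composition factors of $M$ not killed by $\Theta$ are $\D{\la(n,1)},\dots,\D{\la(n,j)}$, each occurring once.
Let $D$ be any simple submodule of $M$.
\begin{itemize}
\item If $\Theta D\neq0$, then $D$ occurs only once as a composition factor of $M$.
Corollary~\ref{cor:selfdual} gives a surjection $M\to D$.
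Its kernel cannot contain $D$, and so is a complement to $D$.
\item If $\Theta D=0$, then $\xi\in D$ by \eqref{eq:claim}.
Since $\pi(\xi)\neq0$, we have $D\approx L_n$, and $\ker\pi$ is a complement to $D$.
\end{itemize}
Every simple submodule of $M$ is thus a direct summand, so $M$ is semisimple.
By \eqref{eq:claim}, at most one summand is killed by $\Theta$, and $\pi$ shows that $L_n=\D{\la(n,0)}$ is such a summand.

It remains to find the shifts.
If $\D\mu\langle s\rangle$ is a graded summand of $M$, then $\ep\D\mu$ is non-zero by Corollary~\ref{cor:selfdual}, and it lies in degree $-s$ by \eqref{eq:degzero}.
As $\D\mu$ is graded self-dual, $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:shift} and Theorem~\ref{thm:binomial}, we need only check that the listed cases are those in which $p\nmid N_{k,j}$.
This is clear if $p=0$.
Put $d=k-j$ and
\[
b_t=\binom{d+2t}{t}=\frac{(d+t+1)(d+t+2)\cdots(d+2t)}{t!},\qquad\text{so that}\qquad N_{k,j}=b_1\cdots b_j.
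\]

Let $p$ be odd.
The factors in the numerators of $b_1,\dots,b_j$ all lie in the interval $[d+2,d+2j]=[k-j+2,k+j]$.
So $p\nmid N_{k,j}$ if this interval contains no multiple of $p$.
Otherwise, let $x$ be the least such multiple and put $t=\lceil(x-d)/2\rceil\leq j$.
Since $x-d\geq2$, we have $d+t+1\leq x\leq d+2t$.
Since $x-d\leq p+1$, we have $t<p$.
Hence $p\mid b_t$.

Let $p=2$.
Then $b_1=d+2$ is odd if and only if $d$ is odd.
Given this, $b_2=(d+3)(d+4)/2$ is odd if and only if $d\equiv3\pmod4$, and in that case $b_3=(d+4)(d+5)(d+6)/6$ is even.
So $N_{k,j}$ is odd exactly when $j=1$ and $k$ is even, or $j=2$ and $k\equiv1\pmod4$.
\end{proof}

\end{document}
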